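# Completeness of Lifted Gomory Cuts, One Atom at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract**

First-order programming (FOP) extends mixed integer linear programming with objects, relations, and quantifiers. Gordon, Hong, and Dudík showed that lifted Gomory cuts are sound and complete for its integer fragment. Their proof relies on Tychonoff's theorem and on the completeness of Gomory cuts for finite integer programs. We give a self-contained proof that needs neither result and uses no linear programming theory. If no contradiction is derivable, we build a model by fixing each ground atom, in turn, at its least provable integer upper bound. Two short calculations show that no choice ever has to be undone.

## 1 INTRODUCTION

Cutting planes let us reason about integer programs by adding inequalities and rounding the result. First-order logic lets us reason about whole classes of objects without listing them. Gordon et al. [2009] combined the two in *first-order programming*, or FOP. Their main result (Theorem 5.8 of that paper) says that a single rule, the *lifted Gomory cut*, proves by refutation exactly the true entailments between integer FOP sentences.

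The rule is simple, but its completeness proof has several layers. A sentence is first expanded into an infinite integer program. Tychonoff's theorem then supplies a finite infeasible subproblem, the classical completeness theorem for Gomory cuts refutes that subproblem, and a lifting lemma copies the refutation back into FOP. Most of the difficulty lies in the classical theorem, which is quoted without proof.

We show that the passage through finite programs is unnecessary. Suppose that the derivable inequalities contain no contradiction. Take a ground atom $x$, find the least integer $a$ for which they give $x\le a$, and add the equation $x=a$. The enlarged system is still free of contradictions and still closed under rounding, so we can go on to the next atom. Every clause mentions finitely many atoms, so the chosen values form a model. This argument (Lemmas 5.2 and 5.3) replaces both the compactness step and the classical theorem.

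After reviewing earlier work, we recall the language and verify its normal form. We then give the model construction and deduce the full theorem, with arbitrary function symbols, bounded integer ranges, and real scalars. An example and three extensions follow. The proof of the theorem assumes no result from the literature.

## 2 RELATED WORK

The language, normal form, inference rule, and theorem are due to Gordon et al. [2009], as is the reduction of entailment to feasibility. Zawadzki et al. [2011] prove refutation completeness for a different FOP procedure, which combines instantiation with calls to a mixed integer solver.

For finite integer programs, there are two standard routes to completeness. One proves termination of a lexicographic simplex method [Gomory, 1958]; see Lee [2026] for a recent treatment. The other is polyhedral [Chvátal, 1973, Schrijver, 1980]. It is usually presented as an induction on dimension, in which a cut for a face is turned into a cut for the whole polyhedron by adding an integer multiple of the inequality defining the face. Cook et al. [1987] and Dadush and Tiwari [2020] use this device to assemble refutations recursively, emptying a face and then tightening its inequality by one. Cornuéjols and Patil [2026] study the underlying property for other families of cuts.

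The second route is the closest to ours, and the two calculations in Lemma 5.2 are algebraic forms of its two moves. Our contribution is to apply them to the cone of *all* derivable inequalities, where they produce a solution directly. We follow a single chain of choices, so there is no recursion over faces and no need for finite dimension. We also never convert a statement about a polyhedron into a linear combination of inequalities, so Farkas' lemma is not needed.

Extending a consistent theory until it determines a model is the method of Lindenbaum and Henkin; Bagheri [2026] uses it for a real-valued affine logic. Models built from saturated clause sets are likewise standard for resolution [Bachmair and Ganzinger, 2001]. Kincaid et al. [2022] use consistent cones and cutting-plane closure to study a weak arithmetic. Their models are quotient rings, whereas we need integer assignments.

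## 3 DEFINITION OF FOP

### 3.1 SYNTAX

*Terms* are built from object variables and function symbols, including constants. An *atom* is a predicate applied to terms. In the *integer fragment*, which we assume until Sec. 6, each predicate $p$ has a range $\{l_p,\dots,u_p\}$, where $l_p\le u_p$ are integers.

*Formulas* are built from atoms and real scalars using scalar multiplication, $+$, $-$, minimum $\wedge$, maximum $\vee$, and the quantifiers $\bigwedge v$ (infimum) and $\bigvee v$ (supremum). A *sentence* has no free variables. A *clause* is a scalar plus a linear combination of atoms. We write $L/U$ for the *instance* of $L$ obtained by a substitution $U$ of terms for variables. A term, atom, or clause is *ground* if it has no variables.

### 3.2 SEMANTICS

A *model* $M$ consists of a nonempty set of objects, an interpretation of each function symbol, and a table of values for each predicate within its range. Formulas are evaluated by ordinary arithmetic, with quantifiers ranging over objects. The model *satisfies* a sentence $S$ if $\mathrm{value}(S,M)\ge0$. The sentence is *feasible* if $\sup_M\mathrm{value}(S,M)\ge0$.

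Each formula takes only **finitely many values** over all models and all valuations of its variables. This is clear for atoms and scalars, arithmetic operations preserve it, and an infimum or supremum over a finite set of values creates no new value. All infima and suprema are therefore attained. In particular, a sentence is feasible exactly when some model satisfies it.

## 4 NORMAL FORMS

A sentence is in *reduced normal form* if it is a minimum of clauses, with all variables implicitly $\bigwedge$-quantified. A model satisfies it when every clause is nonnegative under every valuation. Fig. 1 gives the translation of Gordon et al. [2009]. (They also allow a more compact encoding in place of distribution. Any translation that preserves feasibility would serve below.)

---

**Figure 1** Translation to Reduced Normal Form

1. Push negation and scalar multiplication down to the atoms, and give bound variables distinct names.
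2. Working from the outside in, replace each $\bigvee v.\,F$ by $F/\{v\to g(\bar w)\}$. Here $g$ is a new function symbol and $\bar w$ lists the variables of the enclosing $\bigwedge$ quantifiers.
3. Move the $\bigwedge$ quantifiers to the front and leave them implicit. Distribute to obtain a minimum of maxima of clauses.
4. Replace each maximum $L_1\vee\dots\vee L_n$ by the clauses $L_j+B_j(1-z_j)$ for $1\le j\le n$, together with $z_1+\dots+z_n-\frac12$. Each $z_j$ is a new 0–1 predicate applied to the variables of the maximum, and $B_j$ is large enough that $L_j+B_j$ is never negative.

---

**Lemma 4.1.** *A sentence is feasible iff its reduced normal form is feasible.*

*Proof.* Step 1 preserves values, since negation exchanges minima with maxima and infima with suprema. Afterwards, every operation above the scaled atoms is nondecreasing in its arguments. Hence Step 2 cannot raise the value under any interpretation of $g$, and it preserves the value when $g$ selects a maximizer.

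Step 3 preserves values: $\bigwedge v$ commutes with taking a sum, minimum, or maximum with a formula not containing $v$; addition distributes over $\wedge$ and $\vee$; and $\vee$ distributes over $\wedge$.

In Step 4, if the new clauses are nonnegative under a valuation, then some $z_j=1$, and so $L_j\ge0$. Conversely, if the maximum is always nonnegative, we satisfy the new clauses by setting $z_j=1$ exactly where $L_j\ge0$. □

## 5 INFERENCE

We first reduce entailment to infeasibility. Next we give the model construction, which concerns only linear inequalities. Finally, we check that lifted Gomory cuts supply the rounding that the construction needs.

### 5.1 ENTAILMENT

**Definition 5.1** (Entailment). $S\models S'$ if every model satisfying $S$ also satisfies $S'$.

Call $\epsilon>0$ a *margin* for $S'$ if $S'$ takes no value in $(-\epsilon,0)$. A margin exists because $S'$ takes finitely many values. For rational scalars we can use $1/D$, where $D$ is the product of the denominators of all scalar occurrences in $S'$: by induction on the formula, every value is an integer multiple of $1/D$.

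**Lemma 5.1.** *If $\epsilon$ is a margin for $S'$, then $S\models S'$ iff $S\wedge(-\frac\epsilon2-S')$ is infeasible.*

*Proof.* A model satisfies $-\frac\epsilon2-S'$ exactly when it fails to satisfy $S'$. □

### 5.2 FEASIBILITY

Let $X$ be a finite or countable set of unknowns. A *form* is an expression $f=b+\sum_{x\in X}c_xx$ with real coefficients, only finitely many of them nonzero. We think of it as the assertion $f\ge0$. If every $c_x$ is an integer, we call $f$ *roundable* and put
$$\lfloor f\rfloor=\lfloor b\rfloor+\sum_x c_xx .$$

**Definition 5.2.** A *cone* is a set $K$ of forms closed under nonnegative linear combinations. It is *consistent* if it contains no negative constant, or equivalently if $-1\notin K$. It is *saturated* if $\lfloor f\rfloor\in K$ for every roundable $f\in K$.

**Lemma 5.2** (Fixing one unknown). *Let $K$ be a consistent saturated cone containing $x-l$ and $u-x$, where $l$ and $u$ are integers. Then, for some integer $a$, the cone $K+\mathbb R(a-x)$ is consistent and saturated.*

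*Proof.* If $n-x\in K$, then adding $x-l$ gives $n-l\in K$, so $n\ge l$. Since $u-x\in K$, there is therefore a least integer $a$ with $a-x\in K$. Put $t=a-x$ and $K'=K+\mathbb Rt$. Because $t\in K$, every $f\in K'$ satisfies
$$f+Nt\in K\quad\text{for some integer }N\ge1 .$$

If $f\in K'$ is roundable, then so is $f+Nt$, and
$$\lfloor f\rfloor+Nt=\lfloor f+Nt\rfloor\in K .$$
Thus $\lfloor f\rfloor\in K'$, and $K'$ is saturated.

If $-1\in K'$, then $-1+Nt\in K$. Dividing by $N$ and rounding gives
$$(a-1)-x=\left\lfloor t-\tfrac1N\right\rfloor\in K,$$
contrary to the choice of $a$. Thus $K'$ is consistent. □

**Lemma 5.3** (Integer solutions). *Let $K$ be a consistent saturated cone which, for each $x\in X$, contains $x-l_x$ and $u_x-x$ for some integers $l_x,u_x$. Then there is an assignment $a\in\mathbb Z^X$ with $f(a)\ge0$ for all $f\in K$.*

*Proof.* List $X$ as $x_1,x_2,\dots$ and put $K_0=K$. Applying Lemma 5.2 repeatedly gives integers $a_n$ and consistent saturated cones $K_n=K_{n-1}+\mathbb R(a_n-x_n)$. Any $f\in K$ can be written as $b+\sum_{i\le n}c_ix_i$ for some $n$. Then the constant
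$$f(a)=f+\sum_{i\le n}c_i(a_i-x_i)$$
belongs to $K_n$, so it is nonnegative. □

### 5.3 LIFTED INFERENCE

**Gomory cuts.** Consider an equation $\sum_j\alpha_jy_j=\beta$ in nonnegative unknowns, some of which are declared integer. Write $\{r\}=r-\lfloor r\rfloor$, and put
$$\phi=\{\beta\},\qquad \psi(r)=\max\left(r,\ \frac{-\phi\, r}{1-\phi}\right).$$
The *Gomory cut* of the equation is
$$\sum_j\psi(\alpha'_j)\,y_j\ \ge\ \phi. \tag{5.1}$$
For a continuous unknown, $\alpha'_j=\alpha_j$. For an integer unknown, the fractional cut [Gomory, 1958] takes $\alpha'_j=\{\alpha_j\}$, while the mixed-integer cut [Gomory, 1960] takes whichever of $\{\alpha_j\}$ and $\{\alpha_j\}-1$ makes $\psi$ smaller.

Either version may be used below. Since $\psi\ge0$, and $\psi(r)=r$ for $r\ge0$, both have the following property.

> **(G)** The coefficient of $y_j$ in the cut is zero if $y_j$ is an integer unknown and $\alpha_j\in\mathbb Z$. It is at most $\alpha_j$ whenever $\alpha_j\ge0$.

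**The lifted rule.** Let $T$ be in reduced normal form. We use the function symbols of $T$, adding a constant if it has none. The rule of Gordon et al. [2009] has these steps:

1. Choose clauses $L_1,\dots,L_m$, with repetition allowed, from the clauses of $T$, earlier cuts, and the *bound clauses* $p(\bar v)-l_p$ and $u_p-p(\bar v)$. Rename their variables apart and choose a substitution $U$.
2. Treat each textually distinct atom $x$ of the $L_i/U$ as an integer unknown, shifted by its lower bound to $y_x=x-l_x\ge0$. Introduce slacks $s_i\ge0$ and equations $s_i-L_i/U=0$. A slack may be declared integer if its clause has integer coefficients and an integer constant term.
3. Form the Gomory cut of a linear combination of these equations. Optionally, *weaken* the cut by raising the coefficients of slacks.
4. Substitute back for the $s_i$ and $y_x$, write the result as $L\ge0$, and adjoin the clause $L$.

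A clause is *derivable* if it belongs to $T$, is a bound clause, or results from finitely many cuts. A *refutation* is a derivation of the clause $-1$. Gordon et al. stop as soon as linear algebra shows the clauses to be contradictory. Deriving $-1$ meets that test, and the next lemma shows that stopping earlier is also sound.

**Lemma 5.4** (Soundness). *In a model satisfying $T$, every derivable clause is nonnegative under every valuation.*

*Proof.* This holds for the clauses of $T$ and the bound clauses. Assume it for the premises of a cut, and fix a valuation. Each $L_i/U$ is then nonnegative. The values of the shifted atoms and slacks therefore give a nonnegative solution of the combined equation $\sum_j\alpha_jy_j=\beta$, integer where declared.

The number $r=\sum_j\alpha'_jy_j$ differs from $\beta$ by an integer. So $r\ge\phi$ or $r\le\phi-1$, and in either case $\psi(r)\ge\phi$. Since $\psi$ is a maximum of two linear functions, $\sum_j\psi(\alpha'_j)y_j\ge\psi(r)$. This proves (5.1), and weakening preserves it because slacks are nonnegative. □

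Now take $X$ to be the countable set of ground atoms, so that ground clauses are forms.

**Lemma 5.5** (Rounding). *Let $f$ be a nonnegative combination of ground instances of derivable clauses. If $f$ is roundable and its constant term is not an integer, then $\lfloor f\rfloor$ is derivable.*

*Proof.* Concatenate the derivations of the clauses involved. After renaming them apart, a single substitution $U$ produces all the required instances, so $f=\sum_i\lambda_i(L_i/U)$ with $\lambda_i\ge0$.

In the shifted unknowns, write $f=\beta+\sum_xc_xy_x$. The $c_x$ and the shifts are integers, so $\lfloor f\rfloor=f-\{\beta\}$. Combining the slack equations with multipliers $\lambda_i$ gives
$$\sum_i\lambda_is_i-\sum_xc_xy_x=\beta .$$
By (G), its cut is $\sum_i\gamma_is_i\ge\{\beta\}$ with $\gamma_i\le\lambda_i$. Weaken it to $\sum_i\lambda_is_i\ge\{\beta\}$. Substituting back yields the clause $f-\{\beta\}$. □

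**Lemma 5.6** (Completeness). *If $T$ has no refutation, then some model satisfies $T$.*

*Proof.* Let $K$ be the cone generated by the ground instances of derivable clauses. It contains the bounds on every ground atom. It is saturated by Lemma 5.5, since rounding changes nothing when the constant term is an integer. It is consistent, since otherwise $-\frac12\in K$ and Lemma 5.5 would derive $-1$. Let $a$ be the assignment given by Lemma 5.3.

Take the ground terms as objects, let each function symbol act by forming terms, and give each ground atom its value under $a$. These values are integers in the declared ranges, because the bounds belong to $K$. Under any valuation, a clause of $T$ evaluates to $f(a)$ for one of its ground instances $f\in K$, and is therefore nonnegative. □

The main theorem of Gordon et al. [2009] now follows.

**Theorem 5.7.** *Refutation by lifted Gomory cuts is sound and complete for integer FOP. That is, let $S$ and $S'$ be integer sentences, let $\epsilon$ be a margin for $S'$, and let $T$ be the reduced normal form of $S\wedge(-\frac\epsilon2-S')$. Then $S\models S'$ iff $T$ has a refutation.*

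*Proof.* By Lemmas 5.1 and 4.1, $S\models S'$ iff $T$ is infeasible. By Lemmas 5.4 and 5.6, $T$ is infeasible iff it has a refutation. □

If the input scalars are rational, we can choose $\epsilon$ and the $B_j$ rational, and Secs. 5.2–5.3 hold word for word over $\mathbb Q$. Rational multipliers and weakenings then suffice. Such derivations can be enumerated, so exhaustive search halts with a refutation exactly when $S\models S'$.

### 5.4 AN EXAMPLE PROOF

The two calculations in Lemma 5.2 can be seen in a small refutation. Let $p$ and $q$ have range $\{0,1\}$, and consider the clauses
$$A=2q(v)-p(v),\qquad B=2-2q(v)-p(v),\qquad C=p(v)+p(g(v))-1 .$$
Giving every atom the value $\frac12$ makes all three nonnegative, so linear algebra alone cannot refute them.

Put $t=1-p(v)$. If we could assume $t=0$, then $A/2$ would become $q(v)-\frac12$, which rounds to $q(v)-1$. The first calculation performs this rounding without the assumption, by carrying a multiple of $t$ along:
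$$\tfrac12(A+t)=\left(q(v)-\tfrac12\right)+t\quad\text{rounds to}\quad E=(q(v)-1)+t .$$
Now $B+2E=-1+3t$. The second calculation divides by 3 and rounds, giving $t-1=-p(v)$. Adding $-p(v)$ and its instance $-p(g(v))$ to $C$ leaves $-1$.

## 6 EXTENSIONS

**Cuts without weakening.** In Lemma 5.5, $\lfloor f\rfloor$ equals the unweakened cut plus $\sum_i(\lambda_i-\gamma_i)(L_i/U)$. The cone in Lemma 5.6 is therefore saturated even if weakening is forbidden. For infeasible $T$, finitely many unweakened cuts then make $-1$ a nonnegative combination of clause instances.

**Most general unifiers.** Lemma 5.5 uses a ground substitution $U$. We can replace it by a most general unifier [Robinson, 1965] of the pairs of atoms that $U$ identifies. Since $U$ factors through this unifier, the two identify exactly the same atoms. They produce the same equations up to renaming, and the new cut has $\lfloor f\rfloor$ as an instance. This is enough for saturation, so the rule remains complete when restricted to most general unifiers.

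**Mixed-integer feasibility.** Suppose some predicates range over closed bounded real intervals. A sentence in reduced normal form still has a refutation iff no model satisfies it. To see this, require roundable forms to omit the real unknowns, as in the projected cuts of Bonami et al. [2008]. The proofs of Lemmas 5.2, 5.4, and 5.5 are unchanged. In Lemma 5.3, fix all the integer unknowns first and take the union of the resulting cones, which is consistent.

Then fix the real unknowns in turn by the usual Hahn–Banach step, which needs only consistency. For the current cone $K$ and unknown $x$, let $a=\inf\{c:c-x\in K\}$; the bounds make this finite. If $K+\mathbb R(a-x)$ were inconsistent, then $-1+N(a-x)\in K$ for some real $N\ne0$. For $N>0$, this gives $(a-1/N)-x\in K$, contrary to the definition of $a$. For $N<0$, it gives $x-a-1/|N|\in K$, and adding some $c-x\in K$ with $c<a+1/|N|$ produces a negative constant. The rest of Lemmas 5.3 and 5.6 applies as before.

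## 7 CONCLUSION AND FUTURE WORK

We have derived the completeness of lifted Gomory cuts from one fact: a consistent cone closed under rounding keeps both properties when a bounded unknown is fixed at its least provable integer upper bound. The argument treats finitely and infinitely many atoms alike. It gives no bound on the length of a refutation and no rule for choosing multipliers. A natural next question is whether the order in which it fixes atoms can guide proof search, as atom orderings do for resolution.
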